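# The classification of completely transitive codes with minimum distance at least five

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that there are exactly five completely transitive codes of minimum distance at least 5 over alphabets with more than two letters, all derived from the ternary Golay code. Linearity is not assumed, and transitivity is needed only up to distance 3 from the code. The same method settles the remaining binary cases, which completes the classification over all alphabets.

## 1. Introduction

A *code* is a set $C\subseteq Q^n$ with $|Q|=q$ and $|C|\ge2$. Let $\delta$ be its minimum distance and $C_i$ the set of words at distance exactly $i$ from $C$. Equivalence and $\operatorname{Aut}(C)$ are defined using the full isometry group $S_q\wr S_n$.

The code is *completely transitive* if $\operatorname{Aut}(C)$ is transitive on every nonempty $C_i$. This notion is due to Giudici and Praeger [GiP], extending Solé [So]. We call $C$ *$s$-neighbour-transitive* if this holds for all $i\le s$.

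**Previous results.** Borges, Rifà and Zinoviev [BRZ1] showed that nontrivial binary linear completely transitive codes correct at most three errors. Gillespie, Giudici, Hawtin and Praeger [GGHP, GH, GHP, HP1] reduced the study of 2-neighbour-transitive codes with $\delta\ge5$ to unions of cosets of additive codes.

For $q=2$ and $\delta\ge5$, Bailey and Hawtin [BH] classified the completely transitive codes apart from the affine, linear and symplectic cases. The binary classification is listed as open in [HP2, Problem 5.5.26].

For $q\ge3$ no classification was known. The available results were structural: a bound on the error-correcting capacity [HP2, Theorem 5.3.1], and Hawtin's theorem [Ha] that the group induced on the alphabet lies in $\mathrm{A\Gamma L}_1(q)$.

**New results.** Let $\mathcal G_{11}$ and $\mathcal G_{12}$ be the ternary Golay codes.

**Theorem A.** *Let $q\ge3$ be any integer, and let $C$ be a 3-neighbour-transitive code with $\delta\ge5$. Then $q=3$ and $C$ is equivalent to one of:*

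1. *the $[12,6,6]$ code $\mathcal G_{12}$;*
2. *the $[11,6,5]$ code $\mathcal G_{11}$;*
3. *the $[11,5,6]$ code $\mathcal G_{11}^\perp$;*
4. *the $[10,5,5]$ code obtained by shortening $\mathcal G_{11}$;*
5. *the nonlinear $(11,486,5)$ code $\mathcal G_{11}\setminus\mathcal G_{11}^\perp$.*

*All five codes are completely transitive.*

For $t\ge2$, the *Hermitian code* $\mathcal H_t$ is the binary code consisting of the sets $v$ of points of $\mathrm{PG}(t-1,4)$ with $\sum_{\langle x\rangle\in v}x\bar x^{\mathsf T}=0$. Its coset graph is a Hermitian forms graph [BCN].

**Theorem B.** *Up to equivalence, the completely transitive codes with $\delta\ge5$ are the five codes of Theorem A and the following binary codes:*

1. *the repetition codes of length $n\ge5$;*
2. *the Hermitian codes $\mathcal H_t$ with $t\ge4$;*
3. *the $(16,256,6)$ Nordstrom–Robinson code;*
4. *the thirteen codes of [BH, Table 2]: two Hadamard codes, the $(15,256,5)$ Nordstrom–Robinson code, and ten codes derived from the binary Golay code.*

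The codes themselves are known or follow from standard constructions (see [BCN, BRZ2, Ne]). What is new is that the lists are complete.

**Method.** We take from [BH] the idea of viewing the translation kernel $W$ of $C$ as a submodule for a 2-homogeneous group, and then trapping $C$ between $W$ and a larger invariant linear code. For $q\ge3$ the ambient space is no longer a permutation module, and Section 4 determines what it can be. In the main case it has a unique maximal submodule $D$, and $W\subseteq C\subseteq D$. A count on three coordinates then determines $D$.

The proofs depend on the classification of finite simple groups. They need no new machine computation.

## 2. Quoted facts

**(Q1) 2-homogeneous groups** (see [DM]). Such a group of degree $n\ge5$ is primitive. Its socle is either regular and elementary abelian, or one of the following simple groups $T$.

- *Lie type:* $\mathrm{PSL}_t(r)$ on projective points, or $\mathrm{PSU}_3(r)$, $\mathrm{Sz}(r)$, $\mathrm{Ree}(r)$ (with $r>3$ in the last case), of degrees $r^3+1$, $r^2+1$, $r^3+1$.
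- *The rest:* $A_n$; $\mathrm{Sp}_{2m}(2)$ on quadratic forms of one type, $m\ge3$; $\mathrm{PSL}_2(8)$, $\mathrm{PSL}_2(11)$, $A_7$, $M_{11}$, $\mathrm{HS}$, $\mathrm{Co}_3$, of degrees $28,11,15,12,176,276$; and the Mathieu groups $M_n$.

The Lie type groups other than $\mathrm{PSL}_t(r)$ with $t\ge3$ have *rank one*. In these, a point stabiliser has a normal Sylow subgroup that is regular on the other points.

**(Q2) Huppert–Hering** [Li, Appendix 1]. Let $q=p^d$ and let $A\le\mathrm{GL}_d(p)$ be transitive on nonzero vectors. If $A$ is insoluble, its last derived subgroup $A^\infty$ is one of:

- $\mathrm{SL}_m(p^a)$, $\mathrm{Sp}_{2m}(p^a)'$ or $G_2(2^a)'$ on its natural module;
- $A_7$ with $q=16$, $\mathrm{SL}_2(13)$ with $q=3^6$, or $2^{1+4}.A_5$ with $q=81$;
- $\mathrm{SL}_2(5)$ with $q\in\{9^2,11^2,19^2,29^2,59^2\}$.

The full list also shows that, whether or not $A$ is soluble, an abelian chief factor of $A$ has prime order, or order 4, or order 16 with $q=81$.

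**(Q3) Defining characteristic** [Cu, St]. Let $\hat E$ be $\mathrm{SL}_t(r)$, $\mathrm{SU}_3(r)$, $\mathrm{Sz}(r)$ or $\mathrm{Ree}(r)$, where $r=p^a$. In an irreducible $\bar{\mathbb F}_p\hat E$-module, a Sylow $p$-subgroup fixes a unique line. The stabiliser of this line and its character on the line determine the module.

If $N$ is the natural module of $\mathrm{SL}_t(r)$ or $\mathrm{Sz}(r)$, and $0\le\kappa_m<p$, then $\bigotimes_{m<a}(\mathrm{Sym}^{\kappa_m}N)^{(p^m)}$ is absolutely irreducible.

**(Q4) Atlas data** [At, JLPW]. We use Schur multipliers, point stabilisers, and the following character degrees.

- $\mathrm{HS}$ and $\mathrm{Co}_3$ have no irreducible character of degree 176 and 276, respectively.
- The smallest faithful irreducible degrees are $10,56$ for $2.M_{22}$, and $8,48$ for $2.\mathrm{Sp}_6(2)$.
- For $2.\mathrm{HS}$ they are $56,176$, and the characters of degree 176 are not real.
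- The faithful irreducible 2-modular degrees of $3.A_7$ are $6,15,24$.

## 3. The kernel, and the five examples

Let $C$ be 2-neighbour-transitive with $\delta\ge5$. Put $X=\operatorname{Aut}(C)$, and let $M$ be the set of coordinates.

If $q\ge3$, then $X$ is not faithful on $M$ [GGHP, Theorem 1.1], and the group it induces on the alphabet is 2-transitive of affine type [GH, Theorem 1.1]. So $q=p^d$, and we may identify $Q^n$ with
$$V=\bigoplus_{i\in M}V_i,\qquad V_i\cong\mathbb F_p^d,$$
in such a way that $0\in C$ and $X$ acts by affine maps. This is trivially possible for $q=2$ as well.

Let $W$ be the set of vectors whose translations lie in $X$. Let $H$ be the group of linear parts of elements of $X$, and let $G=X_0\le H$. Then $W\subseteq C$ is an $H$-submodule, and
$$|X|=|W||H|=|C||G|.\tag{1}$$
If $q\ge3$ then $W\ne0$ [HP1, Proposition 3.5].

A vector of weight two has $0$ as its unique nearest codeword, so $G$ is transitive on such vectors. A vector of weight three lies in $C_2$ if it extends to a codeword of weight five, and in $C_3$ otherwise.

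**Lemma 1.** *If $N\le G$ is normal in $H$, then $N$ fixes the coset $c+W$ for every $c\in C$.*

*Proof.* The group $W\rtimes N$ is normal in $X$, and its orbit through $0$ is $W$. Since $X$ is transitive on $C$ and permutes the cosets of $W$, all its orbits in $C$ are cosets of $W$. ∎

**The examples.** The two Golay codes are completely transitive [GiP].

The monomial group $2.M_{12}$ of $\mathcal G_{12}$ is transitive on ordered triples $(\pm e_i,\pm e_j,\pm e_k)$ with distinct indices. The stabiliser of such a triple is transitive on the other nine coordinates. Each coset of $\mathcal G_{12}$ of weight three has four leaders, with disjoint supports.

The cosets of the shortened code $\mathcal G_{11}^\perp$ correspond to those of $\mathcal G_{12}$. The stabiliser of coordinate 12 therefore has six orbits on them, represented by
$$0,\quad e_1,\quad e_1+e_2,\quad e_1+e_2+e_{12},\quad e_1+e_{12},\quad e_{12}.$$
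The last has distance at least 5 from $\mathcal G_{11}^\perp$, so these six orbits are the distance classes.

The last class is code 5. Its distance partition is the same partition reversed, as observed in general by Neumaier [Ne].

Likewise, the cosets of code 4 correspond to those of $\mathcal G_{11}$. They form five orbits, represented by $0$, $e_1$, $e_1+e_2$, $e_1+e_{11}$, $e_{11}$, and the last has distance at least 4. So all five codes are completely transitive.

## 4. Groups transitive on vectors of weight two

In this section $q=p^d\ge3$. Call $H\le\mathrm{GL}_d(p)\wr S_n$ *admissible* if it is transitive on vectors of weight two and preserves an additive code $W\ne0$ of minimum distance at least 5. Both $G$ and $H$ of Section 3 are admissible.

Let $Z$ be the kernel of $H$ on $M$, so that $\bar H=H/Z$ is 2-homogeneous. Write $H_i$ and $H_{ij}$ for pointwise stabilisers of coordinates. Put $V_i^\#=V_i\setminus\{0\}$ and $\Omega=\bigcup_iV_i^\#$. Call $H$ *matched* if $V_i\cong V_j$ as $H_{ij}$-modules for $i\ne j$.

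**Lemma 2.** *Let $H$ be admissible.*

1. *$Z$ acts faithfully and semiregularly on each $V_i^\#$.*
2. *$H_{ij}$ is transitive on $V_i^\#$. Also $(q-1)^2/|Z|$ divides $2|\bar H_{ij}|$, and hence so does $q-1$.*
3. *A normal subgroup of $H$ not contained in $Z$ is transitive on $\Omega$.*
4. *If $H$ is matched, then $q=3$, $n$ is even, $|\bar H_i|$ is odd, and $-1$ is the unique involution of $H$.*
5. *$n\ge6$.*

*Proof.* (1) Let $h\in Z$ fix $a\in V_i^\#$, and let $b\in V_j^\#$ with $j\ne i$. Some minimum weight word $w\in W$ has entries $a,b$ at $i,j$. Then $w^h-w$ has smaller weight, so is zero. Thus $h$ is trivial on every $V_j$ with $j\ne i$. Exchanging $i$ and $j$ gives $h=1$.

(2) On $V_i^\#\times V_j^\#$, the group $H_{ij}$ has one orbit, or two orbits interchanged by an element swapping $i$ and $j$. This gives the divisibility. In the second case $H_{ij}$ has the same number $m$ of orbits on each factor, and $m^2\le2$.

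(3) The subgroup is transitive on $M$, so some two elements of $\Omega$ with different supports lie in one orbit. By transitivity of $H$ on such pairs, any two do.

(4) The graph of the isomorphism gives an orbit of length $q-1\ge(q-1)^2/2$. So $q=3$, and $H_{ij}$ induces $\{\pm1\}$ on $V_i\oplus V_j$. Elements swapping $i$ and $j$ exist and fix no vector of weight two in $V_i\oplus V_j$. They therefore square to $-1$ there.

By (1), every $g\in H$ that maps to an involution of $\bar H$ satisfies $g^2=-1$. Hence $g$ fixes no coordinate, and the assertions follow.

(5) By (2), $W$ projects onto each $V_i$. If $n=5$ these projections are bijective, so $H$ is matched. This contradicts (4). ∎

**Proposition 3.** *If $H$ is admissible, then $E=H^\infty$ is quasisimple, and $T=E/Z(E)$ is the socle of $\bar H$. One of the following holds.*

- **(a)** *$T$ is of Lie type in characteristic $p$, and $E_i$ induces the multiplicative group $\mathbb F_q^\times$ on $V_i$. Moreover $\mathbb F_q\subseteq\mathbb F_r$, or $\mathbb F_q\subseteq\mathbb F_{r^2}$ in the unitary case.*
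- **(b)** *$q=3$, $T=\mathrm{PSL}_2(r)$, and $n=r+1$ is divisible by 12. Moreover $H$ is matched and $W$ is self-dual.*
- **(c)** *$q=3$, and either $(E,n)=(M_{11},11)$ or $(E,n)=(2.M_{12},12)$.*

*Proof.*

**Step 1: lifting the socle.** Let $F$ be the generalised Fitting subgroup of $Z$. By Lemma 2(1), $Z$ is a Frobenius complement or trivial. So $F$ is a direct product, with coprime orders, of a cyclic group and at most one factor that is generalised quaternion or $\mathrm{SL}_2(5)$ [Pa, §18]. Hence $\operatorname{Out}(F)$ is the product of an abelian group with a 2-group or $S_3$.

If $C_H(F)\le Z$, then $\bar H$ is a section of $\operatorname{Out}(F)$. It is then supersoluble, so $n$ is a prime dividing $|\bar H'|$. But $\bar H'$ is a $\{2,3\}$-group, which is a contradiction.

So $C_H(F)$ is transitive on $\Omega$. By Schur's lemma $F$ is cyclic, and $C_H(F)\cap Z=F$. The preimage $N$ in $C_H(F)$ of the socle of $\bar H$ is therefore a central extension of that socle, and it is normal in $H$.

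**Step 2: the socle is not abelian.** Suppose it is an $\ell$-group, with $\ell$ prime. Then $N$ is nilpotent. Let $P$ be its Sylow $\ell$-subgroup, and let $Y=P\cap Z$, a cyclic central subgroup. By Lemma 2, $P$ is regular on $\Omega$. So $|Y|=q-1$ and $\ell\ne p$.

Suppose $P$ is abelian. Then $V\otimes\bar{\mathbb F}_p$ is a sum of distinct characters of $P$, so $W$ has a unique $P$-invariant complement. The resulting projection $\pi:V\to W$ commutes with $H$. Since $W\cap V_i=0$, some component $V_i\to V_j$ of $\pi$ with $i\ne j$ is nonzero. By Lemma 2(2) it is an isomorphism, so $H$ is matched. Then $P$ is an abelian 2-group with one involution, which gives $n=2$, a contradiction.

So $P$ is nonabelian. Identify $\Omega$ with $P$, and let $S$ be the stabiliser in $H$ of $1\in P$. It acts on $P$ by conjugation. Transitivity on vectors of weight two says:

$(*)$ *$S$ and inversion together act transitively on $P\setminus Y$.*

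The group $P/Y$ is neither cyclic nor of order 4. Hence $P/Y^\ell$ is neither cyclic nor generalised quaternion, and so has a subgroup of order $\ell$ other than $Y/Y^\ell$. It follows that some element of $P\setminus Y$ has order $\ell$, and by $(*)$ all do.

Thus $P$ has exponent $\ell$, $\ell$ is odd, and $|Y|=\ell$. Commutation defines a nonzero alternating form on $P/Y$, which is nondegenerate by irreducibility. So $n\equiv1\pmod4$, and $\bar H$ has even order and is 2-transitive. Therefore $S$ is a transitive linear group on $P/Y$.

The group $S_0=C_S(Y)$ is nontrivial, contains $S'$, and preserves the form. We claim that $J=O_{\ell'}(S_0)$ is nontrivial. If $S$ is soluble, this follows from $O_\ell(S)=1$. Otherwise (Q2) gives $-1\in S^\infty$, unless $S^\infty=\mathrm{SL}_m(\ell^a)$ with $m\ge3$. That group preserves no nonzero bilinear form, so the claim holds.

Baer's addition $g+h=gh[h,g]^{1/2}$ makes $P$ an $\mathbb F_\ell S$-module in which $-g=g^{-1}$. Coprime action gives $P=Y\oplus[P,J]$. This contradicts $(*)$.

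Consequently $E=N'$ is quasisimple, and it centralises $Z$. By Lemma 2(3), the group $B$ induced by $E_i$ on $V_i$ is transitive on $V_i^\#$. Hence $Z$ is cyclic and $E=H^\infty$.

If $B$ is abelian, then $B=\mathbb F_q^\times$. In that case $V$ is a monomial $\mathbb F_qE$-module, on which $Z$ acts by scalars and $H$ acts semilinearly.

If $B$ is nonabelian, then $Z$ spans a field of order $q_0$, where $q$ is a proper power of $q_0$. Lemma 2(2) then gives
$$(q-1)(\sqrt q+1)\le2|\bar H_{ij}|,\qquad\text{and}\qquad 25\mid|\bar H_{ij}|\ \text{ if }q\in\{16,81\}.\tag{2}$$

**Step 3: Lie type in characteristic $p$.** As $Z(E)$ is a $p'$-group, $E$ is a quotient of the group $\hat E$ in (Q3). By Lemma 2(2), both $O_p(E_i)$ and $O_p(E_{ij})$ act trivially on $V_i$. Their normal closure in $E_i$ contains all $p$-elements of $E_i$; for $t\ge3$ this is because transvections generate $\mathrm{SL}_{t-1}(r)$.

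So $B$ is cyclic, of order dividing $r-1$, or $r^2-1$ in the unitary case. This is (a).

**Step 4: Lie type in characteristic $\ell\ne p$.** Let $\bar R=O_\ell(T_i)$. The group $T_i$ is irreducible on $\bar R/\Phi(\bar R)$. Let $\hat R$ be the Sylow $\ell$-subgroup of the preimage of $\bar R$ in $E$, and let $R$ be the kernel of $\hat R$ on $V_i$. Then $R\trianglelefteq H_i$ and $R\cap Z=1$.

We claim that $R$ maps onto $\bar R$. Otherwise $\bar R/\Phi(\bar R)$ is a section of $B$ and a chief factor of the transitive linear group $H_i^{V_i}$. By (Q2) there are three possibilities.

- Its order is prime. Then $T=\mathrm{PSL}_2(\ell)$. The $\hat R$-orbits on $V_i^\#$ have equal length greater than one, so $\ell\mid q-1\mid2(\ell-1)$. This is impossible.
- Its order is 4. As $n\ge6$, we have $T=\mathrm{PSL}_3(2)$ and $|\bar H_{ij}|=4$. This contradicts (2).
- Its order is 16 and $q=81$. Then $T$ is $\mathrm{PSL}_2(16)$, $\mathrm{PSL}_3(4)$, $\mathrm{PSL}_5(2)$ or $\mathrm{PSU}_3(4)$. In each case $25\nmid|\bar H_{ij}|$, which contradicts (2).

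So $R\cong\bar R$. We next find a set $\Lambda\ni i$ such that $\Lambda\setminus\{i\}$ is an $R$-orbit and the subcode $W_\Lambda$ supported on $\Lambda$ projects onto $V_i$. In rank one, take $\Lambda=M$.

For $t\ge3$, the group $R$ consists of the elations with centre $i$. Since $R_j\trianglelefteq H_{ij}$, either $R_j$ fixes no nonzero vector of $V_j$ for all $j\ne i$, or it is trivial on $V_j$ for all $j\ne i$. In the first case, averaging over $R$ gives a word of weight one in $W$. So the second case holds.

Now $R$ acts nontrivially on $W$, because its conjugates generate $E$. Take a nontrivial irreducible $R$-submodule of $W$. If its support contains $j\ne i$, it embeds in the sum of the $V_k$ with $k\neq i$ on the line $ij$, so $R_j$ acts trivially on it. Also $R_jR_k=R$ when $i,j,k$ are not collinear. The submodule is therefore supported on one line $\Lambda$ through $i$. The stabiliser of $\Lambda$ is transitive on $\Lambda$, so Lemma 2(2) shows that $W_\Lambda$ projects onto $V_i$.

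In both cases fix $j\in\Lambda\setminus\{i\}$. By averaging, the fixed space $W_\Lambda^R$ projects onto $V_i$. It projects injectively into $V_j$, since a vector in the kernel has weight at most one. So both projections are $H_{ij}$-isomorphisms, and $H$ is matched.

By Lemma 2(4), $q=3$, $-1\in E$, and $|T_i|$ is odd. This forces $T=\mathrm{PSL}_2(r)$ with $r\equiv3\pmod4$.

Each nontrivial character of $R$ occurs once in $V\otimes\bar{\mathbb F}_3$. These characters form two $E_i$-orbits, $O$ and $O^{-1}$. Since $-1\in E$, the group $R$ is nontrivial on every nonzero $E$-section of $V$. So we may assume that $W$ involves $O$ and $V/W$ involves $O^{-1}$.

Then $W^\perp\cong(V/W)^*$ also involves $O$. Hence $R$ is trivial on $(W+W^\perp)/(W\cap W^\perp)$, and so $W=W^\perp$. The nonzero words of $W^R$ have weight $n$, so $3\mid n$. This is (b).

**Step 5: the remaining socles.** Here $|T_i|$ is even, so $H$ is not matched.

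Let $T=\mathrm{PSL}_2(8)$ and $n=28$. Then $E_i=D_{18}$ and $|\bar H_{ij}|=|T_{ij}|=2$, so $q=3$. The involution of $E_{ij}$ acts as $-1$ on both $V_i$ and $V_j$. So $H$ is matched, a contradiction.

In every other case $T_i$ has a nonabelian simple subgroup of index at most 2. If $B$ is insoluble, (Q2) leaves only the following cases. Each violates (2) or Lemma 2(2).

| $T$ (degree) | $q$ | order of $\bar H_{ij}$ |
|---|---|---|
| $A_6$ (6), $\mathrm{PSL}_2(11)$ (11) | $\ge16$ | at most 24 |
| $A_7$ (15) | $\ge8$ | 12 |
| $M_{11}$ (12) | 121 | 60 |
| $M_{22}$ (22) | 64 | prime to 7 |
| $A_7$ (7), $A_8$ (8), $A_9$ (9), $M_{11}$ (11), $\mathrm{Sp}_6(2)$ | 16, 81 | not divisible by 25 |

So $B$ is a quotient of the abelian group $E_i/E_i^\infty$. Thus $E_i$ acts on $V_i$ by a character $\chi_i$ onto $\mathbb F_q^\times$, which is faithful on $Z(E)$. We may also view $\chi_i$ as a complex character and induce it to a character $\psi$ of $E$ of degree $n$.

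*Suppose $T_i$ is perfect.* Then $Z(E)=\mathbb F_q^\times$ and $E_i=Z(E)\times E_i'$. Taking determinants gives $q-1\mid n$. The group $2.A_n$ does not split over $A_{n-1}$, and by (Q4) no such $\psi$ exists for $2.M_{22}$. The Schur multipliers then leave three cases.

- $E=3.A_6$, $n=6$, $q=4$. The Singleton bound gives $\dim_{\mathbb F_4}W\le2$, which is too small for a faithful $E$-module.
- $E=3.A_7$, $n=15$, $q=4$. Here $W$ is $\mathbb F_4$-linear, but $V$ is irreducible by (Q4).
- $E=2.M_{12}$, $n=12$, $q=3$. This is in (c).

*Suppose $T_i$ is not perfect.* If $T=M_{11}$ and $n=11$, we obtain (c). Otherwise $T$ is $\mathrm{Sp}_{2m}(2)$, $\mathrm{HS}$ or $\mathrm{Co}_3$, and $H=EZ$.

Let $Z(E)=1$, so that $q=3$. Then $\chi_i=\chi_j$ on $E_{ij}$. For the symplectic groups, both characters are $g\mapsto(-1)^{\operatorname{rank}(g-1)}$. For the other two groups, $\psi$ is reducible by (Q4) and Mackey's criterion applies. So $H$ is matched, a contradiction.

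Let $Z(E)\ne1$. Applying (Q4) to $\psi$ gives $E=2.\mathrm{HS}$ and shows that $\chi_i$ has order 4. So $q=5$. Now $\chi_i/\chi_j$ is a character of $T_{ij}=A_6.2^2$, so takes the values $\pm1$. As $-1$ is a square in $\mathbb F_5$, the group $H_{ij}$ preserves the quadratic character of $ab$ on vectors $ae_i+be_j$.

An involution of $T$ swapping $i$ and $j$ lifts to an element with square $\pm1$. This element multiplies $ab$ by $\pm1$, so preserves the same invariant. This contradicts transitivity on vectors of weight two. ∎

## 5. Proof of Theorem A

Use the notation of Section 3, and apply Proposition 3 to both $H$ and $G$. Then $G^\infty\le E$ is 2-transitive on $M$.

We have $E\le G$, except possibly when $E=2.M_{12}$. In rank one, a 2-transitive subgroup of $T$ contains all the Sylow subgroups of order $n-1$, and these generate $T$. For $\mathrm{PSL}_t(r)$ with $t,r\ge3$, there is no proper 2-transitive subgroup [CK]. For $n=11$, Proposition 3 allows only $M_{11}$.

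### 5.1 Cases (b) and (c)

In case (b) we have $-1\in E$, so Lemma 1 gives $C=W$. The stabiliser in $\bar H$ of a 3-set has odd order, so $G$ is not transitive on vectors of weight three. Hence $\delta\le6$, and self-duality gives $\delta=6$.

Let $c\in C$ have weight 6. For a uniformly random $g\in H$, let $m$ be the number of coordinates in the supports of both $c$ and $c^g$. Self-duality gives $m\ne1$, so
$$0\le m(m-2)(6-m)=5m(m-1)-5m-m(m-1)(m-2).$$
As $\mathrm{PSL}_2(r)$ is 3-homogeneous here, taking expectations gives
$$0\le\frac{5\cdot30^2}{n(n-1)}-\frac{5\cdot6^2}{n}-\frac{120^2}{n(n-1)(n-2)}.$$
This says $(n-2)(26-n)\ge80$. Since $12\mid n$, we get $n=12$.

*Let $n=12$, in case (b) or (c).* We may assume that some $g\in E$ of order 11 cyclically shifts the first eleven coordinates. Under $g$, the space $V$ is the sum of a 2-dimensional fixed space and the two cyclic $[11,5,6]$ codes, which are nonisomorphic irreducible modules.

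Since $-1\in E$, the element $g$ is nontrivial on both $W$ and $V/W$. So $W$ contains exactly one of these two codes. Also $W$ projects onto $V_{12}$ and has no word of weight one, so its $g$-fixed space is spanned by $(1,\dots,1,\pm1)$. Thus $W$ is equivalent to $\mathcal G_{12}$.

Sphere packing gives $|C|/|W|\le729/289<3$. This ratio is odd, because $-1\in G$ by Proposition 3. So $C=W$.

*Let $n=11$.* We may assume that $W$ is cyclic. It is a nontrivial $E$-module of minimum distance at least 5, so it is a Golay code or its $[11,5,6]$ subcode. By (1), $|C|/|W|\le2$.

If $C\ne W$, then $W$ is not perfect, so $\dim W=5$. Lemma 1 then gives $C=W\cup(W\pm\mathbf 1)$, which is a translate of code 5.

### 5.2 Case (a): a linear code containing C

Here $V$ is induced from a nontrivial character $\chi$ of the maximal subgroup $\hat E_i$, with image $\mathbb F_q^\times$. Hence
$$V\otimes_{\mathbb F_p}\bar{\mathbb F}_p=\bigoplus_{m<d}\operatorname{Ind}\chi^{p^m}.$$
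By (Q3) and Frobenius reciprocity, each summand has an irreducible head. These heads are pairwise nonisomorphic and are permuted transitively by the Galois group.

So $V$ has a unique maximal $\mathbb F_pE$-submodule $D$. It is $\mathbb F_q$-linear and $H$-invariant, and $L=V/D$ is a nontrivial absolutely irreducible $\mathbb F_qE$-module. As $E$ fixes no nonzero vector of $L$, Lemma 1 gives
$$W\subseteq C\subseteq D.$$
Thus $X$ preserves $D$ and acts on $L$ through $H$.

For $\hat E=\mathrm{SL}_t(r)$ or $\mathrm{Sz}(r)$ we can describe $D$ explicitly. The coordinates are points $\langle x_i\rangle$ of the natural module. The character $\chi$ is the $\kappa$-th power of the character on $\langle x_i\rangle$, where $0<\kappa<r-1$ and $\frac{r-1}{q-1}$ divides $\kappa$. Write $\kappa=\sum\kappa_mp^m$ in base $p$, and put $\sigma=\sum\kappa_m$.

For a suitable basis $e_i\in V_i$, the map $e_i\mapsto\bigotimes_m(x_i^{\kappa_m})^{(p^m)}$ is a nonzero homomorphism from $V\otimes_{\mathbb F_q}\mathbb F_r$ to the irreducible module of (Q3). Therefore
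$$v\in D\iff\sum_iv_if(x_i)=0\ \text{ for all }f,\tag{3}$$
where $f$ ranges over products of $\sigma$ factors, of which $\kappa_m$ are $p^m$-th powers of linear forms for each $m$.

A linear form can be chosen to vanish at one prescribed point and not at another. On the Suzuki–Tits ovoid it can be chosen to vanish at two points and not at a third. Hence
$$\delta(D)\ge\sigma+2\ \text{ for }\mathrm{SL}_t(r),\qquad\delta(D)\ge2\sigma+2\ \text{ for }\mathrm{Sz}(r).\tag{4}$$
Composing with a field automorphism, we may multiply $\kappa$ by any power of $p$ modulo $r-1$.

### 5.3 A count on three coordinates

Let $\mathcal U$ be the set of hyperplanes of $L$ fixed by some Sylow $p$-subgroup of $E$. It is $H$-invariant. So the number of members of $\mathcal U$ containing $v+D$ is constant on each $X$-orbit.

In rank one, put $\Lambda=M$. The Sylow subgroup $O_p(E_j)$ fixes a unique hyperplane $\ker u_j$. This hyperplane contains the unique fixed line, which is the image of $V_j$. By transitivity on $M\setminus\{j\}$, it contains the image of no other $V_i$.

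For $\mathrm{PSL}_t(r)$ with $t\ge3$, let $\Lambda$ be a line. The members of $\mathcal U$ are the kernels of the maps $v\mapsto\sum v_i\lambda(x_i)^\kappa$, for nonzero linear forms $\lambda$. On vectors supported on $\Lambda$, such a map is zero if $\Lambda\subseteq\ker\lambda$. Otherwise it is a nonzero multiple of a functional $u_j$ that depends only on the point $j=\Lambda\cap\ker\lambda$. Each $j$ arises equally often.

In all cases we have functionals $u_j$, for $j\in\Lambda$, such that $u_j(e_i)=0$ if and only if $i=j$. For $v$ supported on $\Lambda$, put
$$z(v)=|\{j\in\Lambda:u_j(v)=0\}|.$$
Vectors in the same $X$-orbit have the same value of $z$.

Consider the $q-1$ vectors $e_1+ce_2$ with $c\ne0$, where $1,2\in\Lambda$. Each $u_j$ with $j\ne1,2$ kills exactly one of them, while $u_1$ and $u_2$ kill none. So the value of $z$ on $C_2$ is
$$z_2=\frac{|\Lambda|-2}{q-1}.$$
Since $|\Lambda|-1$ is a power of $p$, it follows that $|\Lambda|=q^s+1$ for some integer $s\ge1$.

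Now let $v$ have support $\{1,2\}$, and let $3$ be a further point of $\Lambda$. For $j\ne3$, the functional $u_j$ kills one vector $v+ce_3$ with $c\ne0$ if $u_j(v)\ne0$, and none otherwise. The functional $u_3$ kills all of them if $u_3(v)=0$, and none otherwise. Summing gives
$$\sum_{c\ne0}\bigl(z(v+ce_3)-z_2\bigr)=\begin{cases}1-z_2&\text{if }u_3(v)\ne0,\\1-z_2+q&\text{if }u_3(v)=0.\end{cases}\tag{5}$$

Both cases occur, because $q\ge3$. A summand is $0$ if its vector lies in $C_2$, and equals a constant $\varepsilon$ if its vector lies in $C_3$. Hence some of these vectors lie in $C_3$, and $\varepsilon$ is a nonzero divisor of $q$. It follows that
$$q+q^2+\dots+q^{s-1}=z_2-1\le q(q-1),$$
so $s\le2$.

For the unitary and Ree groups $q^s=r^3$, which is incompatible with $s\le2$ and $\mathbb F_q\subseteq\mathbb F_{r^2}$. So either $s=1$ and $T=\mathrm{PSL}_t(q)$, or $s=2$ and $T$ is $\mathrm{PSL}_t(q^2)$ or $\mathrm{Sz}(q)$.

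In both cases one of the sums in (5) is zero. So some vector of weight three lies in $C_2$, and $\delta(D)\le\delta=5$.

### 5.4 The case s = 1

Here $z_2=1$. Let $y\in C_3$ have support $\{1,2,3\}$. By (5), applied with each ordering of the three coordinates, $u_1(y)=u_2(y)=u_3(y)=0$. This determines $y$ up to a scalar.

So the second sum in (5) has just one nonzero term, and $z(y)=q+1=|\Lambda|$. Thus $y+D$ lies in every member of $\mathcal U$. As $L$ is irreducible, $y\in D$. By (4), $\sigma=1$, and by (3), $D$ is the perfect Hamming code.

We now have $C_3\subseteq D$, while $C_1$ and $C_2$ are disjoint from $D$. A word in $C_4$ would have two neighbours in $C_3$ at mutual distance 2, so $C_4$ is empty. Therefore $V\setminus D=C_1\cup C_2$. Counting this set in two ways gives
$$|D|=|C|\Bigl(1+\tfrac12(n-1)(q-1)\Bigr).$$
Since $q\mid n-1$ and $q\ge3$, the last factor is an integer greater than 1 and prime to $p$. But $|D|$ is a power of $p$, a contradiction.

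### 5.5 The case s = 2

For $\mathrm{Sz}(q)$, (4) gives $\sigma=1$, so we may take $\kappa=1$. For $\mathrm{PSL}_t(q^2)$, $\sigma$ is even because $q+1$ divides $\kappa$. So $\sigma=2$, and we may take $\kappa=q+1$.

In the latter case $D$ is the kernel of $v\mapsto\sum v_ix_i\bar x_i^{\mathsf T}$, and the distance from $v$ to $D$ is the rank of this Hermitian matrix. If $t\ge3$, a vector whose support is a triangle has rank 3, so lies in $C_3$. By §5.3, $C_3$ also contains a vector supported on a line, which has rank at most 2. This contradicts transitivity on $C_3$. So $t=2$.

In both remaining cases, the columns of a parity check matrix of $D$ form an ovoid of $\mathrm{PG}(3,q)$. No three of its points are collinear, and every other point lies on $q(q-1)/2$ secants. So $V=D\cup D_1\cup D_2$, and each word of $D_2$ is at distance 2 from exactly $q(q-1)/2$ words of $D$.

We have $C_1\subseteq D_1$ and $C_2\subseteq D_2$. Also $C_3\subseteq D_1$, because $z=z_2$ on $D_2$ and $\delta(D)\ge4$. Hence $C_2$ is a union of connected components of the subgraph of the Hamming graph induced on $D_2$.

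*This subgraph is connected.* Let $v$ have support $\{1,2\}$. The syndromes of the vectors $v+ce_3$ are distinct points of a line through the third column. So $v+ce_3\in D_2$ for some $c\ne0$, and we can move within $D_2$ from support $\{1,2\}$ to support $\{1,3\}$. It follows that each sphere of radius 2 about a word of $D$ lies in a single component.

Fix a component. Let $U$ be the union of those balls of radius 2 about words of $D$ whose boundary spheres lie in it. A neighbour of a word $y$ in the component either lies in the component, or is adjacent to a word of $D$ at distance 2 from $y$. So $U$ is closed under adjacency, and $U=V$. This proves connectedness.

Thus $C_2=D_2$, and counting gives $|D|=|C|\,q(q-1)/2$. So $q(q-1)/2$ is a power of $p$, which forces $q=3$. Then $T=\mathrm{PSL}_2(9)$, $n=10$ and $|C|=3^5$. As $|H:E|$ is a power of 2, (1) gives $C=W$.

Append to each word of $D$ its image in $D/C\cong\mathbb F_3$. The result is an $[11,6,5]$ code, hence is $\mathcal G_{11}$ by uniqueness [MS, Chapter 20]. So $C$ is code 4. This proves Theorem A. ∎

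## 6. Proof of Theorem B

### 6.1 Existence

The repetition codes are clearly completely transitive. For items 3 and 4 see [GP] and [BH].

The cosets of $\mathcal H_t$ are the Hermitian $t\times t$ matrices over $\mathbb F_4$, and the weight of a coset is its rank. The group $\mathrm{GL}_t(4)$ is transitive on the matrices of each rank, so $\mathcal H_t$ is completely transitive.

Comparing ranks and column spaces shows that a word of $\mathcal H_t$ of weight at most 4 lies on a line. But $\mathcal H_2$ is the repetition code of length 5. So $\delta(\mathcal H_t)=5$.

### 6.2 The cases left by Bailey and Hawtin

By Theorem A we may assume that $q=2$. Keep the notation of Section 3, and identify vectors with subsets of $M$.

If $\dim W\le1$, then $C$ is a repetition code or one of the two Hadamard codes [GGHP, GHP]. So let $\dim W\ge2$, and let $N$ be the socle of $G$. If $N$ occurs in [BH, Table 1], then $C$ is in item 4 by [BH, Theorem 1.3].

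Otherwise $N$ is also the socle of $H$ [BH, Lemma 4.2]. The 2-homogeneous groups with a submodule such as $W$ are known [Mo; HP1, Table 1], and the following cases remain.

1. $N$ is regular of order $n\equiv7\pmod8$, with $n\ge23$. Here $H\le\mathrm{A\Gamma L}_1(n)$ is not 2-transitive, and $W$ is a quadratic residue code of dimension $(n\pm1)/2$.
2. $N=\mathrm{PSL}_2(17)$ and $W$ is the $[18,9,6]$ extended quadratic residue code. (This case is missing from the table in [HP1].)
3. $N=\mathrm{Sp}_{2t}(2)$ with $t\ge3$.
4. $N=\mathrm{PSL}_t(r)$ with $r$ even, $t\ge3$ and $(t,r)\ne(3,2),(3,4)$.
5. $N=\mathbb F_2^t$ with $t\ge4$.

In cases 3–5, every $G$-submodule other than $0$ and $\langle\mathbf 1\rangle$ contains a certain code $U$ [IP, HP1]. It is spanned, respectively, by the evaluation functions $\phi\mapsto\phi(x)$ on quadratic forms, by the complements of hyperplanes, and by the affine functions. In case 4 it is irreducible. Applying this to $W^\perp$ gives $W\subseteq D:=U^\perp$.

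**Case 1.** We use the orbit count of [BH]: $X$ has at most $n+1$ orbits, so $2^n\le(n+1)|W||H|$. If $n$ is the $f$-th power of a prime, this gives
$$2^{(n-1)/2}\le\tfrac12fn(n^2-1),$$
so $n=23$. Lemma 1 gives $C\subseteq W+\langle\mathbf 1\rangle$. Hence $C$ is the binary Golay code or its even subcode, and both are in item 4.

**Case 2.** Here $H=G=N$, so $C=W$. All 816 triples lie in $C_3$, so each lies in the same number of the 102 codewords of weight 6. But $102\cdot20/816$ is not an integer.

**Case 3.** Again $H=G$ and $C=W$. The forms in any codeword sum to zero. So all weights are even, all triples lie in $C_3$, and the Arf invariant of the sum of three distinct forms in $M$ is constant.

Let $b$ be the symplectic form, let $\phi\in M$, and let $x,y$ be distinct nonzero $\phi$-singular vectors. The forms $\phi$, $\phi+b(\cdot,x)$, $\phi+b(\cdot,y)$ lie in $M$. Their sum has Arf invariant $\operatorname{Arf}(\phi)+b(x,y)$. Both values occur, a contradiction.

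**Case 4.** The module $V/D$ is irreducible and nontrivial, so $C\subseteq D$ by Lemma 1. Thus $X$ preserves $D$.

*Let $r\ge8$.* Let $F(v)$ be the average of $(-1)^{|v\setminus\ker\lambda|}$ over all linear forms $\lambda$. This function is $X$-invariant. On a pair, a triangle and a collinear triple it takes the values
$$\Bigl(\frac{2-r}{r}\Bigr)^2,\qquad\Bigl(\frac{2-r}{r}\Bigr)^3,\qquad\frac{-r^2+6r-4}{r^2}.$$
These are distinct, yet all three sets lie in $C_2\cup C_3$. This is a contradiction.

*Let $r=2$.* Then $D$ is the Hamming code. Lines lie in $D\cap C_3$, so $C_3\subseteq D$. A triangle therefore lies in $C_2$, and so inside a codeword $c$ of weight 5.

The pointwise stabiliser of the triangle moves $c$ by distance at most 4, so fixes $c$. This stabiliser is transitive on the points outside the plane of the triangle, so $c$ lies in that plane. The complement of $c$ in the plane is then a word of $D$ of weight 2, a contradiction.

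*Let $r=4$.* Then $t\ge4$ and $D=\mathcal H_t$. For $i\le4$, a set of $i$ independent points is at distance $i$ from both $C$ and $D$. So every word within distance 4 of $C$ has the same distance from $C$ as from $D$.

Let $c\in C$ and $h\in D$ be at distance at most 7. Every word on a geodesic from $c$ to $h$ is within distance 3 of $D$. By induction along the geodesic, it is within distance 3 of $C$. Hence $h\in C$. To prove $C=\mathcal H_t$, it therefore suffices to show that $D$ is spanned by words of weight at most 7.

Let $f$ be orthogonal to all words of $D$ supported on planes. View $f$ as a function $\mathbb F_4^t\to\mathbb F_2$ with $f(0)=0$. On every 3-dimensional subspace it has the form $x\mapsto h(x,x)$ with $h$ Hermitian. So $f(x+y)+f(x)+f(y)$ is biadditive, and $f$ is a quadratic form over $\mathbb F_2$.

Being invariant under $\mathbb F_4^\times$, the function $f$ involves only monomials $x_i\bar x_j$. So $f\in D^\perp$. This shows that $D$ is spanned by its planar subcodes. These have covering radius 3, and a linear code of covering radius $\rho$ is spanned by its words of weight at most $2\rho+1$. Hence $C=\mathcal H_t$.

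**Case 5.** Here $D$ is the extended Hamming code. Let $c\in C$, and let $c'$ be its image under translation of the coordinates by $a\ne0$. By Lemma 1, $c+c'\in D$. The points of $c+c'$ sum to $|c|a$, so $|c|$ is even.

Thus $H/N\le\mathrm{GL}_t(2)$ acts faithfully and affinely on the $2^t$ even cosets of $D$. The subgroup $G/N$ fixes $D$ and is transitive on the others.

If $C\not\subseteq D$, this action is 2-transitive. Since $O_2(H/N)=1$, (Q1) shows that its socle is $A_n$ or $\mathrm{PSL}_2(n-1)$. Neither embeds in $\mathrm{GL}_t(2)$ for $t\ge4$: the first is too large, and in the second the normaliser of a Singer cycle would have order greater than $t(n-1)$. So $C\subseteq D$.

Affine planes lie in $D\cap C_4$. Hence $C_4\subseteq D$ and $C_5$ is empty. So $C_2$ consists of all even words outside $D$, and $C_1\cup C_3$ consists of all odd words. Counting gives
$$|C|=2^n/n^2,\qquad|C_3|=\tfrac12n(n-2)|C|.$$
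Each word of $C_3$ is therefore at distance 3 from $(n-1)/3$ codewords. So $t$ is even and $\delta=6$. If $t=4$, then $C$ is the unique $(16,256,6)$ code [Sn].

Let $t\ge6$. Since $C_3$ is an orbit, (1) shows that $2^{t-1}-1$ divides $|G|$. By Zsigmondy's theorem this number has a primitive prime divisor. Such a prime divides neither $|\mathrm{Sp}_t(2)|$ nor $|\mathrm{\Gamma L}_{t/a}(2^a)|$ for $a>1$. By Hering's theorem, every transitive proper subgroup of $\mathrm{GL}_t(2)$ lies in one of these groups. So $G=\mathrm{AGL}_t(2)$.

A codeword $c$ of weight 6 contains four affinely independent points. Their pointwise stabiliser fixes $c$, since $\delta>4$. So $c$ lies in their affine span, which has eight points. The complement of $c$ in this span is a word of $D$ of weight 2, a contradiction.

This proves Theorem B. ∎

## References

[At] J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker, R. A. Wilson, *Atlas of Finite Groups*, Oxford, 1985.

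[BH] R. F. Bailey, D. R. Hawtin, On the classification of binary completely transitive codes with almost-simple top-group, *European J. Combin.* 107 (2023), 103604. Numbering follows arXiv:2012.08436.

[BRZ1] J. Borges, J. Rifà, V. Zinoviev, Nonexistence of completely transitive codes with error-correcting capability $e>3$, *IEEE Trans. Inform. Theory* 47 (2001).

[BRZ2] J. Borges, J. Rifà, V. Zinoviev, On completely regular codes, *Probl. Inf. Transm.* 55 (2019).

[BCN] A. E. Brouwer, A. M. Cohen, A. Neumaier, *Distance-Regular Graphs*, Springer, 1989.

[CK] P. J. Cameron, W. M. Kantor, 2-transitive and antiflag transitive collineation groups of finite projective spaces, *J. Algebra* 60 (1979).

[Cu] C. W. Curtis, Modular representations of finite groups with split $(B,N)$-pairs, in *Lecture Notes in Math.* 131, Springer, 1970.

[DM] J. D. Dixon, B. Mortimer, *Permutation Groups*, Springer, 1996.

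[GGHP] N. I. Gillespie, M. Giudici, D. R. Hawtin, C. E. Praeger, Entry-faithful 2-neighbour transitive codes, *Des. Codes Cryptogr.* 79 (2016).

[GH] N. I. Gillespie, D. R. Hawtin, Alphabet-almost-simple 2-neighbour-transitive codes, *Ars Math. Contemp.* 14 (2018).

[GHP] N. I. Gillespie, D. R. Hawtin, C. E. Praeger, 2-neighbour-transitive codes with small blocks of imprimitivity, *Electron. J. Combin.* 27 (2020), P1.42.

[GP] N. I. Gillespie, C. E. Praeger, New characterisations of the Nordstrom–Robinson codes, *Bull. London Math. Soc.* 49 (2017).

[GiP] M. Giudici, C. E. Praeger, Completely transitive codes in Hamming graphs, *European J. Combin.* 20 (1999).

[Ha] D. R. Hawtin, Alphabet-affine 2-neighbour-transitive codes, arXiv:2411.08351.

[HP1] D. R. Hawtin, C. E. Praeger, Minimal binary 2-neighbour-transitive codes, *J. Combin. Theory Ser. A* 171 (2020).

[HP2] D. R. Hawtin, C. E. Praeger, Group actions on codes in graphs, arXiv:2407.09803.

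[IP] A. A. Ivanov, C. E. Praeger, On finite affine 2-arc transitive graphs, *European J. Combin.* 14 (1993).

[JLPW] C. Jansen, K. Lux, R. Parker, R. Wilson, *An Atlas of Brauer Characters*, Oxford, 1995.

[Li] M. W. Liebeck, The affine permutation groups of rank three, *Proc. London Math. Soc.* 54 (1987).

[MS] F. J. MacWilliams, N. J. A. Sloane, *The Theory of Error-Correcting Codes*, North-Holland, 1977.

[Mo] B. Mortimer, The modular permutation representations of the known doubly transitive groups, *Proc. London Math. Soc.* 41 (1980).

[Ne] A. Neumaier, Completely regular codes, *Discrete Math.* 106/107 (1992).

[Pa] D. S. Passman, *Permutation Groups*, Benjamin, 1968.

[Sn] S. L. Snover, *The uniqueness of the Nordstrom–Robinson and the Golay binary codes*, PhD thesis, Michigan State University, 1973.

[So] P. Solé, Completely regular codes and completely transitive codes, *Discrete Math.* 81 (1990).

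[St] R. Steinberg, Representations of algebraic groups, *Nagoya Math. J.* 22 (1963).
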